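\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amssymb,enumerate}
\usepackage[a4paper,vmargin={2cm,3cm},includehead]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theoremL}{Theorem}
\renewcommand{\thetheoremL}{\Alph{theoremL}}
\newtheorem{corollaryL}[theoremL]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}{Example}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cD}{\mathcal D}
\newcommand{\cV}{\mathcal V}
\newcommand{\cC}{\mathcal C_{g,\mathcal D}}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\bff}{\mathbf f}
\newcommand{\bo}{\mathbf 0}
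\newcommand{\Mod}[1]{\ \mathrm{mod}\ #1}

\begin{document}

\title{Distribution of integers with digit restrictions via switching}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper, we give a short combinatorial proof of Saavedra-Araya's
theorem on the uniform distribution in residue classes of $g$-additive
functions along sets of integers defined by sofic subshifts. By exchanging a
single block of digits, we split almost all of the set into classes that
contain each residue exactly once. Neither the convergence of Markov chains
nor Fourier analysis is needed.

The same argument removes the regularity hypothesis from the theorem, and
yields a power saving that is uniform over all intervals.
\end{abstract}

\maketitle
{\small\tableofcontents}

\section{Introduction}

This paper concerns congruence properties of integers whose digits, in a
fixed base $g\geq 2$, obey a prescribed rule. We write digits starting from
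the least significant one, so that the word $w=w_0\cdots w_{m-1}$, of length
$|w|=m$, represents $(w)_g:=\sum_j w_jg^j$. The rule is given by a subshift
$\Sigma\subseteq\{0,\ldots,g-1\}^{\N_0}$ with language $\cL$, and the
integers in question form the set
\[A_\Sigma:=\{(w)_g:\ w\in\cL\}.\]
These are the \emph{multiplicatively invariant sets} of Glasscock, Moreira
and Richter \cite{GMR}. The basic example is $\Sigma=\cD^{\N_0}$, which gives
(up to the element $0$) the \emph{missing digits set} $\cC$ of integers with
all digits in $\cD$.

A function $f:\N_0\to\Z$ is \emph{$g$-additive} if
$f((w)_g)=\sum_j f(w_jg^j)$ for all words $w$. Fix $g$-additive functions
$\bff=(f_1,\ldots,f_r)$ and moduli $\ba=(a_1,\ldots,a_r)\in\N^r$, and put
$\Z_\ba:=\Z_{a_1}\times\cdots\times\Z_{a_r}$ and $|\ba|:=a_1\cdots a_r$. A
word $w$ placed at position $i$ of an expansion contributes to $\bff$ the
residue
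\[\varphi_i(w):=\bff\big(g^i(w)_g\big)\Mod{\ba}.\]
We assume throughout that $\bff$ has an \emph{eventual period}
$(p,\ell)\in\N\times\N_0$ with respect to $\ba$, meaning that
$\varphi_{i+p}(d)=\varphi_i(d)$ for every digit $d$ and every $i\geq\ell$.
The identity and the sum of digits $S_g$ always have one. An infinite set
$A\subseteq\N_0$ is \emph{uniformly distributed $\bff\Mod{\ba}$} when
\begin{equation}\label{eq:ud}
\lim_{N\to\infty}
\frac{|\{n\in A\cap[0,N):\ \bff(n)\equiv\bb\Mod{\ba}\}|}{|A\cap[0,N)|}
=\frac1{|\ba|}\qquad\text{for all }\bb\in\Z_\ba.
\end{equation}

\subsection{History and context}

Gelfond \cite{Gelfond} established \eqref{eq:ud} for $A=\N_0$,
$\bff=(\mathrm{id},S_g)$ and $\ba=(a,a')$, provided that $\gcd(a',g-1)=1$.
Missing digits sets were treated with exponential sums by Erd\H{o}s, Mauduit
and S\'ark\"ozy \cite{EMS}, and later by Konyagin \cite{Konyagin} and Aloui
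\cite{Aloui}.

A criterion for sofic subshifts was found by Saavedra-Araya \cite{SA}. To
state it, let $\Sigma$ be transitive and sofic, and let $\cV$ be the vertex
set of its Fischer cover (see Section \ref{sec:prelim}). Define a matrix
$\cM_i$, indexed by $\Z_\ba\times\cV$, by
\[\cM_i\big((\bb,F),(\bb',F')\big):=
\big|\{w:\ |w|=p,\ F\xrightarrow{w}F',\ \varphi_i(w)=\bb'-\bb\}\big|,\]
where $F\xrightarrow{w}F'$ means that $w$ labels a path from $F$ to $F'$.
The subshift is \emph{regular} if all in-degrees and out-degrees of the cover
are equal to the same $k\geq2$. In that case $k^{-p}\cM_i$ is doubly
stochastic, and the \emph{Markov condition} asks that this matrix be
irreducible and aperiodic for all $i\geq\ell$. The following is the main
theorem of \cite{SA}, whose arXiv numbering we use.

\begin{theorem}[{\cite[Theorem 4.8]{SA}}]\label{thm:SA}
If $\Sigma$ is mixing, sofic and regular, and satisfies the Markov condition,
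then $A_\Sigma$ is uniformly distributed $\bff\Mod{\ba}$.
\end{theorem}

The proof in \cite[Sections 3 and 4]{SA} first restricts the language to the
words whose first $\ell$ digits determine a vertex of the cover, and applies
the convergence theorem to $p$ Markov chains. Separate estimates then correct
for leading zeros and handle each scale in a $g$-adic decomposition of
$[0,N)$. Finally, the restriction is removed by counting non-synchronizing
words and taking a second limit $\ell\to\infty$.

More recently, Burgin, Fragkos, Lacey, Mena and Reguera
\cite[Section 5]{BFLMR} gave a simpler treatment, through Weyl's criterion,
of missing digits sets with $0\in\cD$. There the digits are independent. We
know of no proof of Theorem \ref{thm:SA} itself besides the original one.

\subsection{Overview of main results}

Our purpose is to prove Theorem \ref{thm:SA} by one counting argument,
carried out directly on the integers and at a single scale. The argument
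gives the following stronger statement.

\begin{theoremL}\label{thmA}
Let $\Sigma$ be a transitive sofic subshift such that $\cM_\ell$ is
irreducible and aperiodic. There exist $C>0$ and $\gamma\in(0,1)$ such that,
for every finite interval $I\subseteq\N_0$ and every $\bb\in\Z_\ba$,
\begin{equation}\label{eq:main}
\left||\{n\in A_\Sigma\cap I:\ \bff(n)\equiv\bb\Mod{\ba}\}|
-\frac{|A_\Sigma\cap I|}{|\ba|}\right|
\leq C\,|A_\Sigma\cap I|^{1-\gamma}.
\end{equation}
\end{theoremL}

No regularity is assumed here. In the setting of Theorem \ref{thm:SA}, the
estimate gives a power saving in \eqref{eq:ud}, which \cite{SA} obtains for
the restricted language and for shifts of finite type.

We also recover the two principal applications to residue classes in
\cite{SA}. When \eqref{eq:ud} holds for $\bff=(\mathrm{id},S_g)$ and
$\ba=(a,a')$, we call $A$ \emph{jointly uniformly distributed mod $(a,a')$}.

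\begin{corollaryL}\label{corB}
Let $\cD$ be a set of at least two digits, let
$\delta:=\gcd\{d-d':d,d'\in\cD\}$, and let $a,a'\in\N$ with $\gcd(g,a)=1$.
Then $\cC$ is jointly uniformly distributed mod $(a,a')$ if and only if
$\gcd(\delta,aa')=\gcd(a,a',g-1)=1$.
\end{corollaryL}

The case $\gcd(a,a')=1$ is \cite[Theorem A]{SA}, and the general case is an
explicit form of \cite[Proposition 5.6]{SA}. The next statement contains
\cite[Theorem B]{SA}.

\begin{corollaryL}\label{corC}
For $a,a'\in\N$, the following are equivalent:
\begin{enumerate}[\upshape(i)]
\item $\N_0$ is jointly uniformly distributed mod $(a,a')$;
\item some $n\in\N$ satisfies $n\equiv0\Mod{a}$ and $S_g(n)\equiv1\Mod{a'}$;
\item $\gcd(a,a',g-1)=1$.
\end{enumerate}
\end{corollaryL}

The results of \cite{SA} on mass dimension are proved there by separate
arguments, and we do not revisit them.

\subsection{Outline of the proof}

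Consider the parity of $S_2(n)$ among integers with no two adjacent $1$'s in
base $2$. Cut the lowest $3m$ digits into $m$ windows of length $3$. The
words $000$ and $010$ can replace each other wherever they occur. Exchanging
them in the first window that contains either one pairs integers of opposite
parity. On the other hand, any window can be overwritten with $000$, and this
operation is at most $8$-to-one. Hence each window pairs off at least $1/8$
of the integers still unpaired, and a proportion of at most $(7/8)^m$ is left
over.

In general, the pair $000,010$ is replaced by a family of exchangeable words,
one for each residue, which we call a switch. Section \ref{sec:switch} builds
a switch from the Markov condition, and Section \ref{sec:count} carries out
the count.

The framework and the matrices $\cM_i$ are taken from \cite{SA}, and the
devices we use have precedents. Exchanging words underlies the marker method
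in symbolic dynamics \cite{BLR} and the replacement arguments of
Garc\'ia-Ramos and Pavlov \cite{GRP}. Showing that a pattern is common by
inserting it locally is in the spirit of Kesten \cite{Kesten}. The fact that
most words contain a synchronizing word is exploited in \cite{DDM} and in
\cite[Proposition 4.7]{SA}. Repeatedly removing an equidistributed portion of
fixed relative size is a combinatorial analogue of Doeblin's argument
(compare the proof of \cite[Theorem 4.9]{LP}).

\section{Preliminaries}\label{sec:prelim}

\subsection{Non-negative matrices}

A non-negative square matrix $M$ is \emph{irreducible} if for all indices
$x,y$ there is $n\geq1$ with $M^n(x,y)>0$. It is \emph{aperiodic} if
$\gcd\{n\geq 1:M^n(x,x)>0\}=1$ for all $x$. We need only the elementary fact
that an irreducible and aperiodic matrix has a power with all entries
positive \cite[Theorem 4.5.8]{LM}.

\subsection{Elements of symbolic dynamics}

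A \emph{subshift} is a non-empty closed subset of $\{0,\ldots,g-1\}^{\N_0}$
that is mapped into itself by the left shift. Its \emph{language} $\cL$
consists of the finite words occurring in its elements, the empty word
included. Thus subwords of words in $\cL$ are in $\cL$. The subshift is
\emph{transitive} if any $x,y\in\cL$ can be joined into a word $xuy\in\cL$;
mixing subshifts are transitive. It is \emph{sofic} if $\cL$ is the set of
labels of paths in a finite directed graph with edges labelled by digits.

For a transitive sofic subshift there is a canonical such graph, the
\emph{Fischer cover} \cite{Fischer}, \cite[Section 3.3]{LM}. It is strongly
connected. It is \emph{right-resolving}: a path is determined by its initial
vertex and its label. Finally, distinct vertices have distinct sets of words
that can be read from them. We recall why it has a \emph{synchronizing word}.

\begin{lemma}\label{lem:sync}
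There are a word $s\in\cL$, of length divisible by $p$, and a vertex $F_0$ of
the Fischer cover such that every path labelled by $s$ ends at $F_0$.
\end{lemma}

\begin{proof}
Choose $s\in\cL$ for which the set $T(s)$ of endpoints of paths labelled by
$s$ is smallest. If $T(s)$ had two vertices, some word $y$ could be read from
one and not from the other, and right-resolvingness would give
$1\leq|T(sy)|<|T(s)|$. So $|T(s)|=1$. To adjust the length, prolong a path
labelled by $s$ backwards.
\end{proof}

\subsection{Words and integers}

The \emph{expansion} of $n\geq1$ is the word that represents $n$ and ends in
a non-zero digit. It is a prefix of every word representing $n$, so
\begin{equation}\label{eq:expansion}
n\in A_\Sigma\iff\text{the expansion of $n$ belongs to }\cL.
\end{equation}
By $g$-additivity and eventual periodicity, for all words $u,v$,
\begin{equation}\label{eq:phi}
\varphi_i(uv)=\varphi_i(u)+\varphi_{i+|u|}(v)\quad(i\geq0),
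\qquad\quad \varphi_{i+p}(u)=\varphi_i(u)\quad(i\geq\ell).
\end{equation}

\section{Construction of switches}\label{sec:switch}

\begin{definition}
A \emph{switch} for a subshift $\Sigma$ consists of non-empty words
$(z_\bb)_{\bb\in\Z_\ba}$ of a common length divisible by $p$, and an integer
$L\geq0$ divisible by $p$, such that:
\begin{enumerate}
\item[(S1)] the residues $\varphi_\ell(z_\bb)$ are pairwise distinct;
\item[(S2)] for any words $x,y$, if $xz_\bb y\in\cL$ for one $\bb$, then this
holds for all $\bb$;
\item[(S3)] for any $x,y\in\cL$, there are words $u,v$ of length $L$ with
$xuz_\bo vy\in\cL$.
\end{enumerate}
\end{definition}

\begin{proposition}\label{prop:switch}
If $\Sigma$ is transitive and sofic, and $\cM_\ell$ is irreducible and
aperiodic, then $\Sigma$ has a switch.
\end{proposition}

\begin{proof}
Choose $n\geq1$ such that all entries of $\cM_\ell^n$ are positive, and let
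$L:=np$. For any $F,F'\in\cV$ and $\bb\in\Z_\ba$, we can go from $(\bo,F)$ to
$(\bb,F')$ in $n$ steps of $\cM_\ell$. Concatenating the words of these steps
and using \eqref{eq:phi}, we obtain a word $w$ with
\begin{equation}\label{eq:paths}
|w|=L,\qquad F\xrightarrow{w}F',\qquad\varphi_\ell(w)=\bb.
\end{equation}
Take $s$ and $F_0$ from Lemma \ref{lem:sync}, let $w_\bb$ satisfy
\eqref{eq:paths} with $F=F'=F_0$, and set
\[z_\bb:=sw_\bb\in\cL.\]

Since $\varphi_\ell(z_\bb)=\varphi_\ell(s)+\bb$, we have (S1). A path
labelled by $xsw_\bb y$ is at $F_0$ after reading $xs$. As the cover is
right-resolving, it then follows the loop at $F_0$ labelled by $w_\bb$.
Replacing this loop by the one labelled by $w_{\bb'}$ proves (S2). For (S3),
take paths labelled by $x$, $z_\bo$ and $y$, and join them by two paths of
length $L$, using \eqref{eq:paths}.
\end{proof}

\section{From switches to uniform distribution}\label{sec:count}

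\begin{proposition}\label{prop:count}
Let $\Sigma$ be a subshift with a switch, and put $q:=2L+|z_\bo|$. Then
\eqref{eq:main} holds with $C=2g^\ell+2$ and $\gamma=1/(2qg^q\log g)$. In
particular, if $A_\Sigma$ is infinite, it is uniformly distributed
$\bff\Mod{\ba}$.
\end{proposition}

\begin{proof}
Let $m\in\N_0$ and $t:=\ell+mq$. Let $J$ be the union of those intervals of
integers $[hg^t,(h+1)g^t)$, with $h\geq1$, that are contained in $I$. Then
$|I\setminus J|\leq2g^t$. Put $B_0:=A_\Sigma\cap J$. Changing some of the $t$
lowest digits of an element of $J$ keeps it in $J$ and does not affect its
leading digit. So, by \eqref{eq:expansion}, the new integer is in $B_0$
whenever the new word is in $\cL$.

Divide the positions $\ell,\ldots,t-1$ into $m$ consecutive \emph{windows} of
length $q$. A window of an integer is \emph{marked} if its digits read
$uz_\bb v$ for some $\bb$ and some words $u,v$ of length $L$. For
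$1\leq j\leq m$, let $B_j$ be the set of elements of $B_0$ with none of the
first $j$ windows marked. Thus $E_j:=B_{j-1}\setminus B_j$ consists of the
elements of $B_0$ whose first marked window is the $j$-th.

\smallskip
\emph{Step 1: $\bff$ takes all values in $\Z_\ba$ equally often on $E_j$.}
Take $n\in E_j$, and let the word $z_\bb$ at the centre of its $j$-th window
run through the switch, keeping all other digits. The resulting $|\ba|$
integers lie in $B_0$ by (S2). They lie in $E_j$, since the earlier windows
are unchanged and the $j$-th is still marked. These classes of $|\ba|$
integers partition $E_j$. The word $z_\bb$ starts at position
$\ell+(j-1)q+L\in\ell+p\N_0$, so \eqref{eq:phi} shows that, within a class,
$\bff$ is congruent to a constant plus $\varphi_\ell(z_\bb)$. By (S1), each
residue occurs exactly once in the class.

\smallskip
\emph{Step 2: $|B_j|\leq(1-g^{-q})|B_{j-1}|$.}
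Write the expansion of $n\in B_{j-1}$ as $xwy$, where $w$ fills the $j$-th
window. Since $x,y\in\cL$, (S3) lets us overwrite $w$ with a word $uz_\bo v$
and obtain an integer $n'\in E_j$. We can recover $n$ from $n'$ and $w$, and
there are at most $g^q$ possibilities for $w$. Hence
$|E_j|\geq g^{-q}|B_{j-1}|$, as claimed.

\smallskip
Let $K:=|A_\Sigma\cap I|$, which we may assume to be positive. By Step 1, the
sets $E_1,\ldots,E_m$ contribute nothing to the left side of \eqref{eq:main}.
That side is therefore at most the number of remaining elements of
$A_\Sigma\cap I$, which by Step 2 is at most
\[|I\setminus J|+|B_m|\leq 2g^{\ell+mq}+(1-g^{-q})^mK.\]
Choose $m:=\lfloor\log K/(2q\log g)\rfloor$. Then
$g^{mq}\leq K^{1/2}\leq K^{1-\gamma}$ and
$(1-g^{-q})^m\leq2e^{-(m+1)g^{-q}}\leq2K^{-\gamma}$, which gives
\eqref{eq:main}. For the last assertion, take $I=[0,N)$ and divide by $K$.
\end{proof}

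\begin{proof}[Proof of Theorems \ref{thmA} and \ref{thm:SA}]
Propositions \ref{prop:switch} and \ref{prop:count} give Theorem \ref{thmA}.
The hypotheses of Theorem \ref{thm:SA} imply those of Theorem \ref{thmA}.
Moreover, in a regular cover of degree $k\geq2$, the $k^m$ paths of length
$m$ from a given vertex have distinct labels, so
$|A_\Sigma\cap[0,g^m)|\geq k^m$. Hence \eqref{eq:main} with $I=[0,N)$ gives
\eqref{eq:ud}, with error $O(N^{-\gamma\log k/\log g})$.
\end{proof}

\section{Applications to the distribution of multiplicatively invariant sets}

In concrete cases a switch can be written down without looking at
$\cM_\ell$, with the help of the following observation.

\begin{lemma}\label{lem:generate}
Let $U$ be a non-empty set of words of length $p$ such that the differences
$\varphi_\ell(u)-\varphi_\ell(u')$, for $u,u'\in U$, generate $\Z_\ba$. Then
for each $\bb\in\Z_\ba$ there is a concatenation $z_\bb$ of exactly $|\ba|$
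words of $U$ with $\varphi_\ell(z_\bb)=\bb$.
\end{lemma}

\begin{proof}
Fix $u_0\in U$. The set $X:=\varphi_\ell(U)-\varphi_\ell(u_0)$ contains $\bo$
and generates $\Z_\ba$. The sumsets $X\subseteq X+X\subseteq\cdots$ grow
strictly until one is invariant under adding $X$, and hence equals $\Z_\ba$.
So the $|\ba|$-fold sumset of $X$ is $\Z_\ba$, and the same holds for its
translate $\varphi_\ell(U)$. Now apply \eqref{eq:phi}.
\end{proof}

From now on, $\bff=(\mathrm{id},S_g)$ and $\ba=(a,a')$.

\subsection{Integers with missing digits}

\begin{proof}[Proof of Corollary \ref{corB}]
Suppose that both greatest common divisors equal $1$. Take $\ell=0$, an
integer $p\geq2$ with $g^p\equiv1\Mod{a}$, and $U=\cD^p$. Let $H$ be the
subgroup generated by the differences in Lemma \ref{lem:generate}. Changing
the digit in position $0$ or $1$ shows that $H$ contains $(d-d')(1,1)$ and
$(d-d')(g,1)$ for all $d,d'\in\cD$. As $\gcd(\delta,aa')=1$, it contains
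$(1,1)$ and $(g,1)$, and therefore $(g-1,0)$ and $a'(1,1)=(a',0)$. As
$\gcd(a,a',g-1)=1$, it contains $(1,0)$, so $H=\Z_\ba$. The words given by
Lemma \ref{lem:generate} form a switch for $\cD^{\N_0}$ with $L=0$, because
$xz_\bb y\in\cL$ exactly when $x,y\in\cL$. Proposition \ref{prop:count}
gives uniform distribution.

Conversely, assume joint uniform distribution. The class $(0,1)$ is attained
and $n\equiv S_g(n)\Mod{(g-1)}$, so $\gcd(a,a',g-1)=1$. Next, since
$|\cD|\geq2$, the set $Y_m:=\cC\cap[g^{m-1},g^m)$ contains at least half of
$\cC\cap[0,g^m)$. Applying \eqref{eq:ud} at $N=g^{m-1}$ and $N=g^m$, we see
that $\bff$ attains every class on $Y_m$ when $m$ is large. But all digits in
$\cD$ are congruent modulo $\delta$, so both $n$ and $S_g(n)$ are constant
modulo $\delta$ on $Y_m$. This forces $\gcd(\delta,a)=\gcd(\delta,a')=1$.
\end{proof}

\subsection{Gelfond's theorem}

\begin{proof}[Proof of Corollary \ref{corC}]
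Clearly (i) implies (ii), and (ii) implies (iii) because
$n\equiv S_g(n)\Mod{(g-1)}$. Assume (iii), and write $a=\alpha\beta$, where
$\alpha$ divides some power $g^e$ and $\gcd(\beta,g)=1$. Fix $0\leq c<g^e$.
For $n=c+g^eh$ with $h\in\N_0$, we have
\[n\equiv c\Mod{\alpha}\qquad\text{and}\qquad S_g(n)=S_g(c)+S_g(h).\]
By Corollary \ref{corB} with all digits allowed, $(h,S_g(h))$ is uniformly
distributed mod $(\beta,a')$. Since $g^e$ is invertible modulo $\beta$, so is
$(n,S_g(n))$ as $h$ varies. Finally, $c$ runs equally often through each
class modulo $\alpha$, so (i) follows from the Chinese remainder theorem.
\end{proof}

\subsection{An example without regularity}

\begin{example}
Let $g=2$, and let $\Sigma$ be the subshift in which $11$ is forbidden. Its
Fischer cover has two vertices, of out-degrees $2$ and $1$, so Theorem
\ref{thm:SA} does not apply. Let $a$ be odd and $a'$ arbitrary. Take $\ell=0$
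and $p\geq4$ with $2^p\equiv1\Mod{a}$. On
\[U:=\{0^p,\ 010^{p-2},\ 0010^{p-3}\},\]
the map $\varphi_0$ takes the values $(0,0)$, $(2,1)$ and $(4,1)$, which
generate $\Z_a\times\Z_{a'}$. The words given by Lemma \ref{lem:generate}
avoid $11$, and begin and end with $0$, so they form a switch with $L=0$. By
Proposition \ref{prop:count}, $A_\Sigma$ is jointly uniformly distributed
mod $(a,a')$.
\end{example}

\end{document}
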